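\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\RG}{\mathbf{RG}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Representations of weighted Leavitt path algebras]{Simple and indecomposable representations of weighted Leavitt path algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazrat, Preusser and Shchegolev associated a module $V_F$ over the Leavitt path algebra of a weighted graph $E$ to each representation graph $F$ of $E$. They determined when $V_F$ is simple, and showed that the category of connected representation graphs splits into subcategories, each having one irreducible object, whose module is simple, and one universal object, whose module is indecomposable. We give a short self-contained proof of these results. Indecomposability, originally obtained from the Nielsen--Schreier theorem and Higman's theorem on group rings, follows from choosing a farthest vertex in a finite subset of a tree.
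\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The algebras $L_K(n,m)$ go back to Leavitt's work \cite{L} on rings whose free modules of ranks $n$ and $m$ are isomorphic. Those with $n=1$ are among the Leavitt path algebras of directed graphs \cite{AA,AMP}, and all of them are among the Leavitt path algebras $L_K(E)$ of weighted graphs, defined by Hazrat \cite{H}.

For unweighted graphs, Gon\c{c}alves and Royer \cite{GR} built modules from branching systems, and Chen \cite{C} built simple modules from infinite paths and from sinks. Hazrat, Preusser and Shchegolev \cite{HPS} found a construction which works for arbitrary weights. It starts from a \emph{representation graph} $F$ of $E$ and makes the vertices of $F$ the basis of an $L_K(E)$-module $V_F$. Their main result has three parts.
\begin{enumerate}[(a)]
\item The module $V_F$ is simple exactly when $F$ is irreducible (Theorem~\ref{simple} below).
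\item The category $\RG(E)$ of connected representation graphs is a disjoint union of subcategories $\RG(E)_C$. Up to isomorphism, each has exactly one universal object $T_C$ and exactly one irreducible object $S_C$, and its objects are the quotients of $T_C$ (Theorem~\ref{category}). By (a), the module $V_{S_C}$ is simple.
\item The module $V_{T_C}$ is indecomposable (Theorem~\ref{indecomposable}).
\end{enumerate}
An account of these results is included in Preusser's survey \cite{P2}. In \cite{P1} he carried the construction over to higher-rank graphs. There the universal objects are obtained as universal coverings, and a criterion is given for their modules to be indecomposable.

In this note we prove (a), (b) and (c) from the definitions, for every row-finite weighted graph and every field. The main simplification is in (c). The proof in \cite[\S3.4]{HPS} constructs a group $G$ of reduced paths and shows that it is free by the Nielsen--Schreier theorem. It then identifies a subquotient of $L_K(E)$ with $K[G]$, shows that a certain subspace of $V_{T_C}$ is free of rank one over this ring, and applies Higman's theorem \cite{Hig} that $K[G]$ has no zero divisors. None of these steps is needed. We apply a nonzero endomorphism of $V_{T_C}$ to a nonzero element and expand the result in the vertices of the tree $T_C$. A vertex farthest from the base point occurs only once, so the result is nonzero. Thus nonzero endomorphisms are injective, and there are no proper projections.

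As an example, let $E$ be a single loop of weight one. Then $L_K(E)=K[t,t^{-1}]$, the tree $T_C$ is a line, and $V_{T_C}$ is the regular module. The argument reduces to the fact that, when two nonzero Laurent polynomials are multiplied out, a term whose degree has the largest absolute value cannot cancel.

The device of taking a farthest point is not new. It comes from the geometric approach to unique products in groups due to Delzant \cite{D} and Bowditch \cite{B}, and Lemma~\ref{far} is a form of the known fact that word length defines a locally invariant order on a free group (see \cite{Ch} for this notion). What we add is its direct application to the module, which makes the group and its group ring unnecessary.

For (a) and (b) we keep the constructions of \cite{HPS} and, as in \cite{P1}, use universal coverings and the fact that morphisms are locally bijective. The verifications are shortened by treating a representation graph as an automaton on whose vertices paths act; $S_C$ is then the minimal automaton in the sense of Myhill and Nerode \cite{N}. A single lemma gives the mapping properties of both $T_C$ and $S_C$. The proof that an irreducible graph has a simple module is essentially the one in \cite[\S3.2]{HPS}, while the converse is read off from the morphism onto $S_C$. No result of the cited papers is used in the proofs.

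In what follows $K$ is a field and $E$ is a row-finite weighted graph. Modules are right modules.

\section{Representation graphs of a weighted graph}

\subsection{Graphs and paths}
A directed graph $G$ has a vertex set $G^0$, an edge set $G^1$, and source and range maps $s,r\colon G^1\to G^0$. Its \emph{double} $G_d$ has in addition a reversed edge $f^*$ for each $f\in G^1$, and we put $f^{**}=f$. A \emph{path} in $G_d$ is a vertex (a \emph{trivial} path) or a sequence $p=x_1\dots x_n$ of edges with $r(x_i)=s(x_{i+1})$. Its reverse is $p^*=x_n^*\dots x_1^*$. A path is \emph{reduced} if it has no subpath $xx^*$ with $x\in G_d^1$. We call $G$ \emph{connected} if it is nonempty and any two vertices are joined by a path in $G_d$. It is a \emph{tree} if, moreover, there is only one reduced path from any vertex $u$ to any vertex $v$. The length of this path is the distance $d(u,v)$.

The weighted graph $E$ is a directed graph in which each vertex emits finitely many edges and each edge $e$ carries a positive integer $w(e)$. For $v\in E^0$, let $w(v)$ be the largest weight of an edge with source $v$, or $0$ if there is no such edge. Replacing each edge $e$ by parallel edges $e_1,\dots,e_{w(e)}$ gives a directed graph $\hat E$. The edge $e_i$ has \emph{tag} $i$ and \emph{structure edge} $e$.

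\subsection{Representation graphs}
The definitions in the rest of this section are those of \cite[\S2]{HPS}, in a different notation.

\begin{definition}\label{rg}
A \emph{representation graph} of $E$ is a directed graph $F$ with a homomorphism $\phi\colon F\to\hat E$ such that every $u\in F^0$
\begin{enumerate}
\item emits exactly one edge whose image has tag $i$, for each $1\leq i\leq w(\phi(u))$;
\item receives exactly one edge whose image has structure edge $e$, for each $e\in E^1$ with $r(e)=\phi(u)$.
\end{enumerate}
\end{definition}

We use the letter $\phi$ for all representation graphs, extend it to paths of $F_d$, and call its values \emph{labels}. By Definition~\ref{rg}, distinct edges of $F_d$ with the same source have distinct labels. So for $u\in F^0$ and a path $p$ in $\hat E_d$, at most one path in $F_d$ starts at $u$ and has label $p$. We call it the \emph{lift} of $p$ at $u$ and write $up$ for its range. If there is no lift we put $up=0$, and we also put $0p=0$. Clearly $u(pq)=(up)q$ when $r(p)=s(q)$, and reversing a lift shows that
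\begin{equation}\label{back}
up\neq0\quad\Longrightarrow\quad (up)p^*=u.
\end{equation}
In particular, $up=vp\neq0$ implies $u=v$, and deleting a subpath $xx^*$ from $p$ does not change a nonzero $up$. Also, a path in $F_d$ is reduced if and only if its label is. Hence, if $F$ is connected and $u\in F^0$, then every vertex of $F$ equals $up$ for some reduced $p$, and this $p$ is unique when $F$ is a tree.

\begin{definition}
The \emph{type} of $u\in F^0$ is the set $\Lambda(u)$ of paths $p$ in $\hat E_d$ with $up\neq0$. The representation graph $F$ is \emph{irreducible} if it is connected and distinct vertices have distinct types.
\end{definition}

The type of $u$ determines $\phi(u)$, which is the only trivial path in it. For $p\in\Lambda(u)$ we have $\Lambda(up)=\{q\mid s(q)=r(p),\ pq\in\Lambda(u)\}$. Therefore, for vertices $u,v$ of any two representation graphs,
\begin{equation}\label{types}
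\Lambda(u)=\Lambda(v)\quad\Longrightarrow\quad\Lambda(up)=\Lambda(vp)\ \text{ for all }p\in\Lambda(u).
\end{equation}

\subsection{Morphisms and quotients}
The objects of the category $\RG(E)$ are the connected representation graphs of $E$. Its morphisms are the graph homomorphisms which preserve labels. For a map $\alpha$ between vertex sets we put $\alpha(0)=0$.

\begin{lemma}\label{morphism}
Let $F$ and $G$ be objects of $\RG(E)$. A map $\alpha\colon F^0\to G^0$ extends to a morphism if and only if
\begin{equation}\label{commute}
\alpha(up)=\alpha(u)p\quad\text{for all }u\in F^0\text{ and all paths }p\text{ in }\hat E_d.
\end{equation}
The extension is unique and preserves types. It is an isomorphism if $\alpha$ is injective.
\end{lemma}

\begin{proof}
Let $\alpha$ be a morphism. By Definition~\ref{rg}, the edges of $F_d$ starting at $u$ are indexed, through their labels, by the tags $1,\dots,w(\phi(u))$ and the edges of $E$ with range $\phi(u)$. The same set indexes the edges of $G_d$ starting at $\alpha(u)$. So $\alpha$ maps the former edges bijectively onto the latter. This gives \eqref{commute} when $p$ is an edge, and hence for all $p$, the trivial paths being clear.

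Conversely, assume \eqref{commute}. Taking $p=\phi(u)$ shows that $\alpha$ preserves the labels of vertices. The unique extension sends the edge labelled $x$ from $u$ to $ux$ to the edge labelled $x$ from $\alpha(u)$ to $\alpha(u)x$.

Finally, \eqref{commute} shows that $\Lambda(\alpha(u))=\Lambda(u)$ and, as $G$ is connected, that $\alpha$ is onto $G^0$. If $\alpha$ is also injective, then its inverse satisfies \eqref{commute}.
\end{proof}

The next lemma supplies the morphisms out of $T_C$ and the morphisms into $S_C$.

\begin{lemma}\label{exists}
Let $F$ and $G$ be objects of $\RG(E)$, and let $u\in F^0$ and $v\in G^0$ have the same type. If $F$ is a tree or $G$ is irreducible, then there is a morphism $F\to G$.
\end{lemma}

\begin{proof}
Put $\alpha(up)=vp$ for $p\in\Lambda(u)$. To see that this is well defined, suppose $up=uq\neq0$. If $F$ is a tree, then deleting subpaths $xx^*$ from $p$ and from $q$ leads to the same reduced path, so $vp=vq$. If $G$ is irreducible, then $\Lambda(vp)=\Lambda(up)=\Lambda(uq)=\Lambda(vq)$ by \eqref{types}, so again $vp=vq$. Since $\Lambda(u)=\Lambda(v)$, the map $\alpha$ satisfies \eqref{commute}.
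\end{proof}

An equivalence relation $\approx$ on the vertices of an object $F$ is \emph{admissible} if $u\approx v$ implies that $\Lambda(u)=\Lambda(v)$ and $up\approx vp$ for all $p\in\Lambda(u)$. The vertices of the \emph{quotient} $F_\approx$ are the classes $[u]$, labelled $\phi(u)$. For each class $[u]$ and each $x\in\hat E^1\cap\Lambda(u)$, it has one edge labelled $x$ from $[u]$ to $[ux]$.

\begin{lemma}\label{quotient}
The quotient $F_\approx$ is an object of $\RG(E)$, and $u\mapsto[u]$ defines a morphism $F\to F_\approx$. Conversely, if there is a morphism $F\to G$, then $G$ is isomorphic to a quotient of $F$.
\end{lemma}

\begin{proof}
The vertices $u$ and $[u]$ emit edges with the same labels, each label once. There is an edge labelled $x$ from $[v]$ to $[u]$ exactly when $vx\approx u$, and by \eqref{back} and admissibility this is equivalent to $v\approx ux^*$. So $u$ and $[u]$ also receive edges with the same labels, each label once. Thus $F_\approx$ satisfies Definition~\ref{rg}. It is the image of $F$ under a homomorphism preserving labels, and so it is connected.

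Given a morphism $\alpha\colon F\to G$, let $u\approx v$ mean $\alpha(u)=\alpha(v)$. By Lemma~\ref{morphism}, this relation is admissible and $[u]\mapsto\alpha(u)$ defines an isomorphism $F_\approx\to G$.
\end{proof}

\subsection{The universal and the irreducible objects}
For objects $F$ and $G$, write $F\leftrightharpoons G$ if some vertex of $F$ has the same type as some vertex of $G$. By \eqref{types} and connectedness, this holds exactly when the same types occur in $F$ and in $G$. So $\leftrightharpoons$ is an equivalence relation. Each class $C$ spans a full subcategory $\RG(E)_C$. An object of $C$ is \emph{universal} if it has a morphism to every object of $C$.

\begin{theorem}\label{category}
The category $\RG(E)$ is the disjoint union of the subcategories $\RG(E)_C$. For each class $C$ the following hold.
\begin{enumerate}[\upshape(i)]
\item There is a universal object $T_C$ in $C$, unique up to isomorphism. It is a tree, and up to isomorphism its quotients are exactly the objects of $C$.
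\item There is an irreducible object $S_C$ in $C$, unique up to isomorphism. Every object of $C$ has a morphism to $S_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Morphisms preserve types, so there are none between different classes. Fix $F\in C$.

(i) Let $T_C$ be the usual universal covering tree of $F$. Its vertices are the reduced paths $c$ in $F_d$ starting at a fixed vertex. Whenever $cy$ is such a path with $y\in F_d^1$, the double of $T_C$ has an edge from $c$ to $cy$ lying over $y$, and its reverse lying over $y^*$; the edges of $T_C$ are those lying over $F^1$. The projection $c\mapsto r(c)$ to $F$ is bijective on the edges leaving a vertex and on the edges entering it. With the labels pulled back from $F$, the tree $T_C$ is therefore a representation graph with a morphism to $F$, and so it belongs to $C$. It is universal by Lemma~\ref{exists}, and the statement on quotients follows from Lemma~\ref{quotient}.

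If $U\in C$ is also universal, there is a morphism $\alpha\colon U\to T_C$. Suppose $\alpha(u)=\alpha(v)$, and write $v=up$ with $p$ reduced. Then $\alpha(u)p=\alpha(u)$, so $p$ is trivial because $T_C$ is a tree. Hence $\alpha$ is injective, and it is an isomorphism by Lemma~\ref{morphism}.

(ii) By \eqref{types}, having the same type is an admissible relation on $F^0$. Let $S_C$ be the quotient. Since $\Lambda([u])=\Lambda(u)$, it is irreducible and belongs to $C$. By Lemma~\ref{exists}, every $G\in C$ has a morphism to $S_C$. This morphism preserves types, so if $G$ is irreducible it is injective on vertices, and hence an isomorphism.
\end{proof}

\section{Modules over weighted Leavitt path algebras}

\begin{definition}[\cite{H}]\label{algebra}
The \emph{weighted Leavitt path algebra} $L_K(E)$ is the $K$-algebra generated by the vertices and edges of $\hat E_d$, subject to
\begin{enumerate}
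\item $uv=\delta_{uv}u$ for $u,v\in E^0$;
\item $s(x)x=x=xr(x)$ for $x\in\hat E_d^1$;
\item $\sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}r(e)$ for $v\in E^0$ and $e,f\in s^{-1}(v)$;
\item $\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v$ for $v\in E^0$ and $1\leq i,j\leq w(v)$.
\end{enumerate}
Here $e_i$ and $e_i^*$ are read as zero if $i>w(e)$.
\end{definition}

\subsection{The module of a representation graph}
Let $F$ be a representation graph and $V_F$ the $K$-vector space with basis $F^0$. Let a generator $x$ of $L_K(E)$ act by $u\mapsto ux$. Relations (1) and (2) clearly hold.

Both sides of (3) annihilate a vertex $u$ unless $\phi(u)=r(e)$. In that case $ue_i^*\neq0$ for exactly one $i$. The only edge with tag $i$ leaving $ue_i^*$ is labelled $e_i$ and leads to $u$, so $ue_i^*f_i=\delta_{ef}u$. Likewise, both sides of (4) annihilate $u$ unless $\phi(u)=v$. In that case $ue_i\neq0$ for exactly one $e$. The only edge with structure edge $e$ entering $ue_i$ is labelled $e_i$ and comes from $u$, so $ue_ie_j^*=\delta_{ij}u$.

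Thus $V_F$ is an $L_K(E)$-module in which every path $p$ acts by $u\mapsto up$. If $F$ is connected, then each vertex generates $V_F$. By \eqref{commute}, a morphism $F\to G$ extends linearly to a module homomorphism $V_F\to V_G$.

For $\xi\in V_F$, let $\supp\xi$ be the set of vertices with a nonzero coefficient in $\xi$. A path never sends two vertices to the same vertex, so
\begin{equation}\label{count}
|\supp(\xi p)|=|\{u\in\supp\xi\mid up\neq0\}|.
\end{equation}

\subsection{Simplicity of the modules $V_F$}

\begin{theorem}\label{simple}
For a representation graph $F$ of $E$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The module $V_F$ is simple.
\item $F$ is connected, and for each nonzero $\xi\in V_F$ there is $a\in L_K(E)$ with $\xi a\in F^0$.
\item $F$ is connected, and for each nonzero $\xi\in V_F$ there are $k\in K$ and a path $p$ in $\hat E_d$ with $k\xi p\in F^0$.
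\item $F$ is irreducible.
\end{enumerate}
In particular, $V_{S_C}$ is simple for every class $C$.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (iv). Each component of $F$ spans a nonzero submodule, so $F$ is connected. Let $C$ be its class. The morphism $F\to S_C$ induces a nonzero homomorphism $V_F\to V_{S_C}$, which is injective since $V_F$ is simple. Hence $F\cong S_C$ by Lemma~\ref{morphism}.

(iv) $\Longrightarrow$ (iii). Choose a path $p$ such that $\xi p$ is nonzero and has the smallest possible support. Such a path exists, as $\xi\phi(u)\neq0$ for $u\in\supp\xi$. If $\supp(\xi p)$ contained two vertices, some path $q$ would belong to the type of exactly one of them. By \eqref{count}, $\xi pq$ would then be nonzero with smaller support. So $\xi p$ is a nonzero multiple of a vertex.

(iii) $\Longrightarrow$ (ii). Take $a=kp$.

(ii) $\Longrightarrow$ (i). A nonzero submodule contains a vertex, and that vertex generates $V_F$.
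\end{proof}

\subsection{Indecomposability of the modules of trees}

\begin{lemma}\label{far}
Let $T$ be a representation graph which is a tree, and let $o,z\in T^0$. Let $p$ be a nontrivial reduced path such that $zp$ and $zp^*$ are nonzero. Then one of $zp$ and $zp^*$ is farther from $o$ than $z$ is.
\end{lemma}

\begin{proof}
Write $p=x_1\dots x_n$ and put $m=\lceil n/2\rceil$. The lift of $p$ at $z$ is a reduced path in a tree. So it follows the reduced path from $z$ to $o$ for some $j\geq0$ steps, and moves away from $o$ in each of the other $n-j$ steps. If $d(o,zp)\leq d(o,z)$, then $j\geq m$. If the same holds for $p^*=x_n^*\dots x_1^*$, then the two lifts share their first $m$ edges, and so $x_m=x_{n+1-m}^*$. For odd $n$ this says $x_m=x_m^*$, which is impossible. For even $n$ it says $x_m=x_{m+1}^*$, whereas $p$ is reduced.
\end{proof}

We can now complete the proof of the main result.

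\begin{theorem}\label{indecomposable}
Let $T$ be a representation graph which is a tree. Then every nonzero endomorphism of $V_T$ is injective, and $V_T$ is indecomposable. In particular, $V_{T_C}$ is indecomposable for every class $C$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a nonzero endomorphism and let $0\neq\xi\in V_T$. Fix a vertex $o$. Since $o$ generates $V_T$, we have $\sigma(o)\neq0$. Write
\[
\sigma(o)=\sum_{v\in A}k_v\,v,\qquad \xi=\sum_{q\in Q}l_q\,oq,
\]
where $A\subseteq T^0$ and $Q\subseteq\Lambda(o)$ are finite and nonempty, the paths in $Q$ are reduced, and all coefficients are nonzero. For $q\in Q$ we have $\sigma(o)qq^*=\sigma(oqq^*)=\sigma(o)$. By \eqref{count}, it follows that $vq\neq0$ for every $v\in A$. So every $vq$ in the sum
\begin{equation}\label{expand}
\sigma(\xi)=\sum_{v\in A,\ q\in Q}k_vl_q\,vq
\end{equation}
is a vertex. Choose $(v,q)\in A\times Q$ so that $z=vq$ is as far from $o$ as possible.

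Suppose that $z=v'q'$ for another pair $(v',q')\in A\times Q$. Then $q\neq q'$ by \eqref{back}. Write $q=ca$ and $q'=cb$, where $c$ is the longest common initial subpath, possibly trivial. The path $p=a^*b$ is nontrivial and reduced, and \eqref{back} gives
\[
zp=(vca)a^*b=vq',\qquad zp^*=(v'cb)b^*a=v'q.
\]
Both of these vertices occur in \eqref{expand}, so neither is farther from $o$ than $z$ is. This contradicts Lemma~\ref{far}. Hence $z$ occurs only once in \eqref{expand}, and its coefficient in $\sigma(\xi)$ is $k_vl_q\neq0$. Thus $\sigma$ is injective.

Finally, $V_T\neq0$, and if $V_T=M\oplus N$ with $M\neq0$, then the projection onto $M$ is a nonzero endomorphism with kernel $N$. So $N=0$.
\end{proof}

\end{document}
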